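\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Theo}{\bf THEOREM}
\newtheorem{Lem}{\bf LEMMA}
\theoremstyle{definition}
\newtheorem*{Def}{\bf DEFINITION}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ob}{\nabla^{\textup{Ob}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bfseries Potentials for Clifford K\"ahler Metrics\\ with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that every Clifford K\"ahler metric with torsion is given locally
  by a single real function, without assuming that its three complex
  structures are quaternionic or simultaneously integrable.
\end{abstract}

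\section*{Introduction}

A Clifford manifold is a manifold with three anticommuting complex
structures $I_1$, $I_2$, $I_3$ such that $I_a=a_1I_1+a_2I_2+a_3I_3$ is
integrable for every unit vector~$a$. It is hypercomplex when
$I_1I_2=I_3$. A metric $g$, Hermitian for the three structures, is Clifford
K\"ahler with torsion, or CKT, if there is a $3$-form $c$ with
\begin{equation}\label{CKT}
  (\nabla^+_XI)X=0,\qquad \iota_Idc=\tfrac23\,d\iota_Ic
\end{equation}
for $I=I_1,I_2,I_3$ and all vectors $X$. Here $\nabla^+$ is the metric
connection with torsion $c$, and $\iota_I$ is the derivation of forms
induced by~$I$.

These are the conditions for a one-dimensional sigma model to have four
supersymmetries of type $4b$. They were found by Coles and Papadopoulos
\cite{CP} and by Gibbons, Papadopoulos and Stelle \cite{GPS}. The name is
due to Hull \cite{H}, who uses it for any number of complex structures. On
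a hypercomplex manifold the conditions reduce to those of HKT geometry
\cite{MS,H}. In general they are weaker: the $I_r$ need not be
$\nabla^+$-parallel.

Their local solutions are known in two cases. If the $I_r$ are
simultaneously integrable, that is, constant in some chart, the metric comes
from one function. This is due to Michelson and Strominger \cite{MS} on
$\mathbb{H}^n$ and to Hull \cite{H} in general; Fedoruk and Smilga
\cite{FS} study the resulting models under the name bi-HKT. If the manifold
is hypercomplex, Banos and Swann \cite{BS} proved that the potentials of
Grantcharov and Poon \cite{GP} always exist locally. Delduc and Ivanov
\cite{DI1} described the hypercomplex case by non-linear multiplets in
harmonic superspace. They conjectured that the general geometry is obtained
by adding multiplets of a second, mirror, type \cite{DI2}. To our knowledge
the basic question has remained open: \emph{does every CKT metric come
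locally from one function?}

We prove that it does, and that conversely every function with
non-degenerate associated tensor gives a CKT metric. We also obtain, on any
Clifford manifold, coordinates of the two types expected by Delduc and
Ivanov, and show that in general the two types cannot be decoupled. Finally
we remove the integrability hypothesis from Hull's description of the models
with three supersymmetries by a $1$-form. All our statements concern the
target geometry; we do not use superspace.

The tangent bundle of a Clifford manifold is a sum of two quaternionic
subbundles, which need not be integrable. The complex structures of the two
summands can nevertheless be rotated independently. This gives four
anticommuting differentials and a twistor space fibred over
$\mathbb{P}^1\times\mathbb{P}^1$. We show that \eqref{CKT} is equivalent to
the $\db$-closedness of one $(0,3)$-form on this space, with values in the
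canonical bundle of the base. The form is exact over small balls, and the
potential is a fibre integral of a primitive. This last step, pseudoconvexity
followed by cohomology along the twistor fibres, is the technique of
\cite{MCS} and \cite{BS}, used here one degree higher.

\section{CKT metrics and pairs of $2$-forms}

Throughout, $M$ is a smooth Clifford manifold. Metrics may be indefinite,
and tensors are extended complex linearly.

\subsection{The two sectors}

The endomorphism $P=-I_1I_2I_3$ commutes with the $I_r$ and satisfies
$P^2=1$. As in \cite{FS}, let $V_\pm$ be its eigenbundles and put
$J_r=PI_r$. Then $J_1J_2=J_3$, and $I_r=\pm J_r$ on $V_\pm$. We may write
\begin{equation*}
  V_\pm\otimes\C=E_\pm\otimes\C^2,\qquad E=E_+\oplus E_-,
\end{equation*}
where the $J_r$ act on $\C^2$ by fixed matrices of $SU(2)$, with $J_3$
diagonal. We write $eu$ for $e\otimes u$, and set
\begin{equation*}
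  \la u,w\ra=u_1w_2-u_2w_1,\qquad ju=(-\bar u_2,\bar u_1).
\end{equation*}
For non-zero $u,v\in\C^2$ the subbundle
\begin{equation*}
  T_{u,v}=E_+u\oplus E_-v
\end{equation*}
has complex conjugate $T_{ju,jv}$, so it is the $(0,1)$-bundle of an almost
complex structure. The structures $I_a$ correspond to $v=ju$, and the
structures $\sum a_rJ_r$ to $v=u$. Since $u$ and $\bar u$ are algebraically
independent, we have the following principle.
\begin{equation}\label{star}
  \text{\emph{A polynomial in $(u,v)$ which vanishes for $v=ju$ is zero.}}
\end{equation}

\begin{Lem}\label{conn}
  Every $T_{u,v}$ is involutive. Moreover there is a connection $\nabla$
  preserving the $I_r$ whose torsion $\tau$ vanishes on every $T_{u,v}$ and
  satisfies
  \begin{equation*}
    \tau(V_+,V_-)=0,\qquad \tau(V_\pm,V_\pm)\subset V_\mp.
  \end{equation*}
\end{Lem}

\begin{proof}
  A vector lies in $T_{u,v}$ when its $V_+$-part contracted with $u$ and its
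  $V_-$-part contracted with $v$ are both zero. Take sections $e,e'$ of
  $E_+$ and $f,f'$ of $E_-$. The condition $[eu+fv,e'u+f'v]\in T_{u,v}$ is
  thus polynomial in $(u,v)$. It holds for $v=ju$, hence always.

  In particular $(J_1,J_2,J_3)$ is hypercomplex. Its Obata connection $\Ob$
  \cite{O} is torsion-free and comes from a connection on $E$. Write
  $\Ob=\nabla+S$, where $\nabla$ preserves $E_\pm$ and $S$ exchanges them.
  The $V_+$-part of $[eu,fv]$ is $(S_{eu}f)v-(\nabla_{fv}e)u$, and it lies
  in $E_+u$. Taking $v$ independent of $u$ gives $S_{eu}f=0$. Likewise
  $S_{fv}e=0$, so $\tau(V_+,V_-)=0$. Next,
  \begin{equation*}
    \tau(eu,e'w)=(S_{e'w}e)u-(S_{eu}e')w\in V_-\otimes\C,
  \end{equation*}
  and this is minus the $V_-$-part of $[eu,e'w]$. For independent $v,v'$ the
  bundle $E_+u=T_{u,v}\cap T_{u,v'}$ is involutive. Hence $\tau(eu,e'u)=0$,
  that is,
  \begin{equation}\label{sym}
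    S_{eu}e'=S_{e'u}e.
  \end{equation}
  The same argument applies to $E_-$.
\end{proof}

The torsion measures the failure of $V_\pm$ to be integrable, and it can be
non-zero. Let $M\to X$ be a principal $\mathbb{H}/\mathbb{Z}^4$-bundle over
a hyper-K\"ahler manifold. Let $\vartheta$ be a connection form whose
curvature is non-zero and of type $(1,1)$ for all three complex structures.
For instance, $X$ may be a flat $4$-torus. Put $V_+=\ker\vartheta$, let
$V_-$ be the vertical bundle, and let $I_r=\pm J_r$ on $V_\pm$, where $J_r$
is induced from $X$ and from $\mathbb{H}$. Take on $V_+$ the pull-back of the
Levi-Civita connection and on $V_-$ the trivial connection. The torsion is
$d\vartheta$, which has the properties of Lemma~\ref{conn}. So $M$ is a
Clifford manifold, and $V_+$ is not integrable. It is therefore neither
locally a product of its two sectors nor simultaneously integrable. Torus
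bundles of this kind are familiar in hypercomplex geometry \cite{Sw}; for
other non-flat Clifford manifolds see \cite{J,BDM}.

\subsection{Four differentials}

Let $\A^{p,q}$ be the space of sections of
$\Lambda^pE_+^*\otimes\Lambda^qE_-^*\subset\Lambda^{p+q}E^*$, and let $\A$
be their direct sum. For local frames $(e_i)$ of $E_+$ and $(f_k)$ of $E_-$,
with dual frames $(e^i)$ and $(f^k)$, define
\begin{equation*}
  \delta^+_u\alpha=\sum_i e^i\wedge\nabla_{e_iu}\alpha,\qquad
  \delta^-_v\alpha=\sum_k f^k\wedge\nabla_{f_kv}\alpha .
\end{equation*}
These operators have bidegrees $(1,0)$ and $(0,1)$, and are linear in $u$
and $v$. Identify $E$ with $T_{u,v}$ by $e+f\mapsto eu+fv$. Since $\tau$
vanishes on $T_{u,v}$, the operator $\delta^+_u+\delta^-_v$ is the Dolbeault
operator of this complex structure on $(0,*)$-forms. Its square is therefore
zero. Separating bidegrees and polarizing, we find that \emph{all the
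operators $\delta^+_u$ and $\delta^-_v$ anticommute}.

Write $\delta^\pm_1,\delta^\pm_2$ for their values on the basis of $\C^2$,
and put $\Delta^\pm=\delta^\pm_1\delta^\pm_2$. Then
\begin{equation}\label{dd}
  \delta^\pm_u\delta^\pm_w=\la u,w\ra\Delta^\pm,\qquad
  \delta^\pm_u\Delta^\pm=\Delta^\pm\delta^\pm_u=0 .
\end{equation}
When $V_-=0$, the pair $\delta^+_1,\delta^+_2$ amounts to Verbitsky's pair
$\partial,\partial_J$ \cite{V}, and $\Delta^+$ is Baston's operator
\cite{Ba}.

\subsection{The twistor space}

Let $Q=\mathbb{P}^1\times\mathbb{P}^1$, with homogeneous coordinates
$(u,v)$. The bundles $T_{u,v}$ are involutive and depend holomorphically on
$(u,v)$. Hence $T_{u,v}\oplus T^{0,1}Q$ defines a complex structure on
$Z=M\times Q$, for which $Z\to Q$ is holomorphic. (A twistor space for
anticommuting generalized complex structures is constructed in \cite{RTW}.)

A $(0,*)$-form on $Z$ with values in $\Oo(k,l)$ is an $\A$-valued
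$(0,*)$-form on $Q$ whose $\A^{p,q}$-component is twisted by
$\Oo(p+k,q+l)$. We let forms on $Q$ anticommute with odd elements of $\A$.
Then
\begin{equation*}
  \db=D^++D^-,\qquad D^+=\db_u+\delta^+_u,\qquad D^-=\db_v+\delta^-_v,
\end{equation*}
where $\db_Q=\db_u+\db_v$ is the Dolbeault operator of $Q$.

We shall use the following vanishing theorem \cite{AG}.

\begin{Theo}[Andreotti, Grauert]
  Suppose that a complex manifold $W$ has a smooth exhaustion function whose
  Levi form has at most $m$ non-positive eigenvalues at each point. Then
  $H^k(W,\mathcal{F})=0$ for all $k>m$ and all coherent sheaves
  $\mathcal{F}$.
\end{Theo}

\begin{Lem}\label{ball}
  Every point of $M$ has a neighbourhood $U$ such that
  $H^3(U\times Q,L)=0$ for all holomorphic line bundles $L$.
\end{Lem}

\begin{proof}
  Let $\rho$ be the squared norm in a chart centred at the point. There
  $d\rho=0$ and the Hessian of $\rho$ is positive, so the Levi form of
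  $\rho$ is positive for every complex structure. As $Q$ is compact, $\rho$
  is strictly plurisubharmonic for all the $T_{u,v}$ on a small ball
  $U=\{\rho<\varepsilon\}$. The function $-\log(\varepsilon-\rho)$ exhausts
  $U\times Q$. Its Levi form is positive along the fibres of $Z\to Q$, which
  have codimension two. The theorem applies with $m=2$.
\end{proof}

\begin{Rem}
  The twistor space provides coordinates of two types. The normal bundle of
  $\{x\}\times Q$ is $E_{+,x}\otimes\Oo(1,0)\oplus E_{-,x}\otimes\Oo(0,1)$.
  Locally over $Q$, choose fibrewise holomorphic maps from a neighbourhood
  of $\{x\}\times Q$ to this bundle, vanishing on $\{x\}\times Q$ and with
  identity differential there. Patch them by a partition of unity on $Q$.
  The two components $q,\tilde q$ are then holomorphic coordinates near $x$
  on every fibre. Since $\db_Q$ anticommutes with $\delta^+_u+\delta^-_v$,
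  \begin{equation*}
    \db_Qq=\mathcal{L}(q,\tilde q,u,v),\qquad
    \db_Q\tilde q=\widetilde{\mathcal{L}}(q,\tilde q,u,v),
  \end{equation*}
  with right-hand sides holomorphic in $q,\tilde q$. This is a coupled form
  of the harmonic constraint of \cite{DI1}. If $\tilde q$ could be chosen
  independent of $u$, as for a mirror multiplet on its own, the
  differentials $d\tilde q$, for all $v$, would span the annihilator of
  $V_+$. Then $V_+$ would be integrable. The example above shows that this
  is not always possible.
\end{Rem}

\subsection{CKT metrics}

The conditions \eqref{CKT} are linear in $I$, so they hold for all $I_a$ as
soon as they hold for $I_1,I_2,I_3$. Let $I$ be a complex structure, $g$ a
Hermitian metric and $F=g(I\cdot,\cdot)$. For a real $3$-form $c$, the
conditions \eqref{CKT} for $I$ are equivalent to
\begin{equation}\label{types}
  c^{1,2}=-i\,\db F,\qquad \db c^{0,3}=0;
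\end{equation}
see \cite[\S3.4]{H} or \cite[\S2.1]{DI1}. We work with this form of the
definition.

\begin{Def}
  A metric $g$, Hermitian for $I_1$, $I_2$ and $I_3$, is \emph{CKT} if some
  real $3$-form $c$ satisfies \eqref{types} for every $I_a$.
\end{Def}

For any metric Hermitian for the $I_r$, the endomorphism $P$ is symmetric.
So $V_+$ and $V_-$ are orthogonal, and
\begin{equation*}
  g(eu,e'w)=\la u,w\ra\,\Omega_\pm(e,e'),\qquad e,e'\in E_\pm,
\end{equation*}
for unique forms $\Omega_+\in\A^{2,0}$ and $\Omega_-\in\A^{0,2}$.

\subsection{CKT forms}

The $3$-form can be eliminated from the definition.

\begin{Lem}\label{key}
  The metric $g$ is CKT if and only if, for all $u$ and $v$,
  \begin{equation}\label{S}
    \delta^+_u\Omega_+=0,\qquad \delta^-_v\Omega_-=0,\qquad
    \Delta^-\Omega_++\Delta^+\Omega_-=0 .
  \end{equation}
  The form $c$ is then determined by $g$.
\end{Lem}

\begin{proof}
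  Let $\mathfrak{S}$ denote a cyclic sum, and put
  \begin{equation*}
    t(X,Y,Z)=\mathfrak{S}\,g(\tau(X,Y),Z),\qquad \gamma=c-t .
  \end{equation*}
  We have
  $dF(X,Y,Z)=\mathfrak{S}\big((\nabla_XF)(Y,Z)+F(\tau(X,Y),Z)\big)$. Also
  $\nabla$ preserves $I_a$, and $\tau$ vanishes on pairs of $(0,1)$-vectors.
  The first equation of \eqref{types} therefore reads
  \begin{equation}\label{first}
    \gamma(X,Y,Z)=(\nabla_Zg)(X,Y)-(\nabla_Yg)(X,Z)
  \end{equation}
  for $X\in T_{w,u}$ and $Y,Z\in T_{u,w}$, with $w=ju$. By \eqref{star}, it
  holds for all $I_a$ if and only if \eqref{first} holds for all $u$ and
  $w$.

  For $e,e'\in E_+$ and $y\in E$ put
  $N_u(y;e,e')=(\nabla_{yu}\Omega_+)(e,e')$. With $e''\in E_+$ and
  $f\in E_-$, equation \eqref{first} consists of
  \begin{align}
    \gamma(ew,e'u,e''u)&=\la w,u\ra\big(N_u(e';e'',e)+N_u(e'';e,e')\big),
    \label{a}\\
    \gamma(ew,e'u,fw)&=\la w,u\ra\,N_w(f;e,e'),\label{b}\\
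    \gamma(eu,e'u,fu)&=0,\label{c}
  \end{align}
  together with the same equations with the two sectors exchanged.

  These equations have at most one solution. Indeed, regard the difference
  of two solutions as a trilinear form in its three $\C^2$-arguments. By
  \eqref{a} or \eqref{b} it is skew in one pair of them. Permuting the
  arguments which lie in the same sector shows that it is skew in a second
  pair. It is therefore alternating on $\C^2$, and so zero. A solution is
  then real, because the equation for $I_{-a}$ is the conjugate of the
  equation for $I_a$.

  For existence, define
  \begin{equation*}
    \beta(eu,e'u',yw)=\la w,u\ra N_{u'}(y;e,e')+\la w,u'\ra N_u(y;e,e').
  \end{equation*}
  This is skew in its first two arguments. Taking $\gamma=\beta$ on
  $\Lambda^2V_+\otimes V_-$ solves \eqref{b} and \eqref{c}. On
  $\Lambda^3V_+$, the $3$-form $\gamma_0=-\frac13\mathfrak{S}\beta$
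  satisfies
  \begin{multline}\label{g0}
    \gamma_0(ew,e'u,e''u)=\\
    \la w,u\ra\Big(N_u(e';e'',e)+N_u(e'';e,e')
    -\tfrac23(\delta^+_u\Omega_+)(e,e',e'')\Big).
  \end{multline}
  So it solves \eqref{a} if $\delta^+_u\Omega_+=0$ for all $u$. Conversely,
  suppose that $\gamma$ solves \eqref{a}, and let
  $B(u)(e,e',e'')=\gamma(eu,e'u,e''u)$. The cyclic sum of \eqref{a} over
  $e,e',e''$ gives the derivative of $B$ in the direction $w$:
  \begin{equation}\label{B}
    \partial_wB(u)=2\la w,u\ra\,\delta^+_u\Omega_+ .
  \end{equation}
  But $B=0$, by \eqref{a} with $w=u$. Hence $\delta^+_u\Omega_+=0$. The
  other sector is treated in the same way. Thus the first equation of
  \eqref{types} is solvable exactly when the first two equations of
  \eqref{S} hold.

  Assume that they do, and restrict $c$ to $T_{u,v}$. There $t$ vanishes,
  and so do the components of $\gamma$ lying in a single sector. The formula
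  for $\beta$, and its analogue for the other sector, show that the
  restriction is
  \begin{equation*}
    c_{u,v}=2\la u,v\ra\big(\delta^+_v\Omega_--\delta^-_u\Omega_+\big).
  \end{equation*}
  Now $\delta^-_v\delta^+_v\Omega_-=0$ and
  $\delta^+_u\delta^-_u\Omega_+=0$, by anticommutation. So \eqref{dd} gives
  \begin{equation*}
    (\delta^+_u+\delta^-_v)\,c_{u,v}
    =2\la u,v\ra^2\big(\Delta^+\Omega_-+\Delta^-\Omega_+\big).
  \end{equation*}
  For $v=ju$ the left-hand side is $\db c^{0,3}$, and
  $\la u,ju\ra=|u|^2\neq0$. The second equation of \eqref{types} is
  therefore the third equation of \eqref{S}.
\end{proof}

\begin{Rem}
  The proof uses only the properties of $\nabla$ listed in
  Lemma~\ref{conn}. On the torus bundle of \S1.1, the metric
  $g_X+|\vartheta|^2$ is parallel for such a connection. It is therefore
  CKT. So there are compact CKT manifolds, already in dimension eight, which
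  are covered neither by \cite{H} nor by \cite{BS}.
\end{Rem}

\section{CKT potentials}

For a $1$-form $k$, let $H_k$ be the symmetric part of $\Ob k$, and put
\begin{equation*}
  h_k(X,Y)=\tfrac14\Big(H_k(X,Y)+\sum_{r=1}^3H_k(J_rX,J_rY)\Big).
\end{equation*}

\begin{Def}
  A real function $\mu$ is a \emph{CKT potential} for $g$ if
  \begin{equation}\label{pot}
    g(X,Y)=\tfrac12\big(h_{d\mu}(PX,Y)+h_{d\mu}(X,PY)\big).
  \end{equation}
\end{Def}

Thus $g$ is the quaternionic Hessian of $\mu$ on $V_+$, and minus this
Hessian on $V_-$. For $P=1$ we recover the HKT potentials of \cite{GP,BS}.
For constant $I_r$ we recover, up to a factor, the metrics of \cite{H,FS}.

Define $k_w\in\A^{1,0}\oplus\A^{0,1}$ by $k_w(y)=k(yw)$. For $e,e'\in E_\pm$,
the symmetry \eqref{sym} gives
\begin{equation*}
  (\delta^\pm_uk_w)(e,e')=(\Ob_{eu}k)(e'w)-(\Ob_{e'u}k)(ew).
\end{equation*}
Averaging a bilinear form on $\C^2$ over $1,J_1,J_2,J_3$ yields its skew
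part. Hence
\begin{equation}\label{hk}
  h_k(eu,e'w)=\tfrac14\la u,w\ra
  \big(\delta^\pm_1k_2-\delta^\pm_2k_1\big)(e,e').
\end{equation}
Taking $k=d\mu$, we see that \eqref{pot} is equivalent to
\begin{equation}\label{pot2}
  \Omega_+=\tfrac12\Delta^+\mu,\qquad \Omega_-=-\tfrac12\Delta^-\mu .
\end{equation}

\subsection{The twistor form}

On the first factor of $Q$ put
\begin{equation*}
  \hat u=\frac{ju}{|u|^2},\qquad
  \theta_u=\frac{\bar u_1\,d\bar u_2-\bar u_2\,d\bar u_1}{|u|^4}.
\end{equation*}
These take values in $\C^2\otimes\Oo(-1)$ and in $\Oo(-2)$. The class of
$\theta_u$ spans $H^1(\mathbb{P}^1,\Oo(-2))$, and
\begin{equation*}
  \la u,\hat u\ra=1,\qquad \db_u\hat u=-\theta_u\,u .
\end{equation*}
Define $\hat v$ and $\theta_v$ likewise, and introduce the odd operators
\begin{equation*}
  \pi^+=\delta^+_{\hat u}-\theta_u\wedge,\qquad
  \pi^-=\delta^-_{\hat v}-\theta_v\wedge .
\end{equation*}
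The operator $\pi^+$ anticommutes with $D^-$, and $\pi^-$ with $D^+$. If
$\alpha$ does not involve $u$ or $d\bar u$, then
\begin{equation}\label{pi}
  D^+\pi^+\alpha
  =-\theta_u\wedge\delta^+_u\alpha+\delta^+_u\delta^+_{\hat u}\alpha
  +\theta_u\wedge\delta^+_u\alpha=\Delta^+\alpha .
\end{equation}
The same identity holds for the other sector.

To a pair $(\Omega_+,\Omega_-)\in\A^{2,0}\oplus\A^{0,2}$ we attach
\begin{equation*}
  \Phi(\Omega_+,\Omega_-)=\pi^-\Omega_++\pi^+\Omega_- .
\end{equation*}
This is a $(0,3)$-form on $Z$ with values in $\Oo(-2,-2)$.

\begin{Lem}\label{tw}
  If $g$ is CKT, then $\Phi(\Omega_+,\Omega_-)$ is $\db$-closed. It is
  $\db$-exact on $U\times Q$ if and only if $g$ has a CKT potential on the
  open set $U$.
\end{Lem}

\begin{proof}
  By \eqref{pi},
  \begin{equation*}
    \db\Phi(\Omega_+,\Omega_-)=\Delta^-\Omega_++\Delta^+\Omega_-
    -\pi^-\delta^+_u\Omega_+-\pi^+\delta^-_v\Omega_- ,
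  \end{equation*}
  which vanishes by Lemma~\ref{key}. For a function $\nu$ on $U$, the same
  identity gives
  \begin{equation}\label{exact}
    \db(\pi^+\pi^-\nu)=\pi^-\Delta^+\nu-\pi^+\Delta^-\nu
    =\Phi(\Delta^+\nu,-\Delta^-\nu).
  \end{equation}
  So the existence of a potential implies exactness.

  Conversely, let $\Phi(\Omega_+,\Omega_-)=\db\phi$. Write
  $\phi=\phi_0+\phi_1+\phi_2$, according to the total degree in $\A$. We
  solve $\db_Q$-equations below with the Green operator of $Q$, so that the
  solutions depend smoothly on the point of $U$.

  The term $\phi_0$ is a $(0,2)$-form on $Q$ with values in $\Oo(-2,-2)$.
  The group $H^2(Q,\Oo(-2,-2))$ is spanned by $\theta_u\wedge\theta_v$.
  Hence
  \begin{equation*}
    \phi_0=\nu\,\theta_u\wedge\theta_v+\db_Q\psi_0
  \end{equation*}
  for a smooth complex function $\nu$ on $U$. Put
  \begin{equation*}
    \phi'=\phi-\pi^+\pi^-\nu-\db\psi_0,\qquad
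    \Omega'_\pm=\Omega_\pm\mp\Delta^\pm\nu .
  \end{equation*}
  Then $\phi'_0=0$, and $\db\phi'=\Phi(\Omega'_+,\Omega'_-)$ by
  \eqref{exact}. The right-hand side has no component of $\A$-degree one, so
  $\db_Q\phi'_1=0$. Now $\phi'_1$ takes values in
  \begin{equation*}
    E_+^*\otimes\Oo(-1,-2)\ \oplus\ E_-^*\otimes\Oo(-2,-1),
  \end{equation*}
  and these line bundles have no cohomology on $Q$. So
  $\phi'_1=\db_Q\psi_1$, and $\phi''=\phi'-\db\psi_1$ has pure $\A$-degree
  two. In that degree our equation becomes
  \begin{equation*}
    \db_Q\phi''=-\theta_v\wedge\Omega'_+-\theta_u\wedge\Omega'_- .
  \end{equation*}
  The two terms have different bidegrees in $\A$. The classes of $\theta_v$
  in $H^1(Q,\Oo(0,-2))$ and of $\theta_u$ in $H^1(Q,\Oo(-2,0))$ are not
  zero. Hence $\Omega'_+=0$ and $\Omega'_-=0$.

  Thus $2\nu$ satisfies \eqref{pot2}, and so \eqref{pot}. As \eqref{pot} is
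  a real linear equation, $\mu=2\operatorname{Re}\nu$ is a CKT potential.
\end{proof}

\subsection{Local existence}

\begin{Theo}
  Let $M$ be a Clifford manifold. A metric on $M$ is CKT if and only if it
  has a CKT potential near every point.
\end{Theo}

\begin{proof}
  Let $g$ be CKT, and let $U$ be as in Lemma~\ref{ball}. The closed form
  $\Phi(\Omega_+,\Omega_-)$ is exact on $U\times Q$, so Lemma~\ref{tw} gives
  a potential on $U$.

  Conversely, a metric of the form \eqref{pot} is Hermitian for the $I_r$.
  The forms \eqref{pot2} satisfy \eqref{S}, by \eqref{dd} and because
  $\Delta^+$ and $\Delta^-$ commute. So the metric is CKT, by
  Lemma~\ref{key}.
\end{proof}

\begin{Rem}
  Choose $\mu$ with a critical point at $x$, and with Hessian positive on
  $V_+$ and negative on $V_-$. Then \eqref{pot} is positive definite near
  $x$. So every Clifford manifold carries Riemannian CKT metrics locally.

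  For a model with more than four supersymmetries, the theorem applies to
  any three of the complex structures. In particular, all the octonionic
  K\"ahler metrics with torsion of \cite{GPS} have local potentials.
\end{Rem}

\subsection{Three supersymmetries}

A model with three supersymmetries has two anticommuting complex structures
$I_1,I_2$, and \eqref{CKT} is imposed for these two only. With $I_3=I_1I_2$
the manifold is hypercomplex \cite{O}. Thus $V_-=0$ and $\tau=0$, and we drop
the signs $+$ from the notation. For constant complex structures, Hull
\cite[\S5]{H} described these models by a $1$-form. The description holds in
general.

\begin{Theo}
  For a hyperhermitian metric $g$ on a hypercomplex manifold, the following
  are equivalent:
  \begin{enumerate}[\upshape(i)]
  \item some real $3$-form $c$ satisfies \eqref{CKT} for $I_1$ and $I_2$;
  \item $\Delta\Omega=0$;
  \item near every point, $g=h_k$ for a real $1$-form $k$.
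  \end{enumerate}
\end{Theo}

\begin{proof}
  Condition (i) says that \eqref{types} holds for all $I_a$ with $a_3=0$.
  The matrix $J_3$ exchanges the eigenlines of such an $I_a$. So if $Eu$ is
  its $(0,1)$-bundle, its $(1,0)$-bundle is $Eu^*$, where $u^*=(u_1,-u_2)$.
  Infinitely many lines $\C u$ occur. By homogeneity, the first equation of
  \eqref{types} is therefore equivalent to \eqref{a}, with $\gamma=c$ and
  $w=u^*$, for all $u$. Equation \eqref{B} becomes
  \begin{equation*}
    \Big(u_1\frac{\partial}{\partial u_1}
    -u_2\frac{\partial}{\partial u_2}\Big)B
    =4u_1u_2\,\delta_u\Omega .
  \end{equation*}
  The operator on the left is invertible on cubic forms, so this forces
  $B=4u_1u_2\,\delta_{u^*}\Omega$.

  Conversely, let $\gamma_1$ be the section of
  $\Lambda^3E^*\otimes S^3(\C^2)^*$ obtained by polarizing this $B$. Then
  \begin{equation*}
    \gamma_1(eu^*,e'u,e''u)=\tfrac23\la u^*,u\ra(\delta_u\Omega)(e,e',e'').
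  \end{equation*}
  By \eqref{g0}, the form $\gamma_0+\gamma_1$ solves the first equation of
  \eqref{types} for $a_3=0$, and hence so does its real part. That equation
  is thus always solvable. For any solution, the second equation of
  \eqref{types} is the vanishing of
  \begin{equation*}
    \delta_uB(u)=-8(u_1u_2)^2\,\Delta\Omega .
  \end{equation*}
  Hence (i) and (ii) are equivalent. That (iii) implies (ii) follows from
  \eqref{hk} and \eqref{dd}.

  Assume (ii), and work on the usual twistor space $M\times\mathbb{P}^1$,
  where $\db=\db_u+\delta_u$. The $(0,3)$-form $\pi\Omega$ takes values in
  $\Oo(-4)$, and it is closed by \eqref{pi}. The proof of Lemma~\ref{ball}
  shows that over a small ball $\pi\Omega=\db(\phi_1+\phi_2)$, where
  $\phi_i$ has $\A$-degree $i$.

  The term $\phi_1$ is a $(0,1)$-form on $\mathbb{P}^1$ with values in
  $E^*\otimes\Oo(-3)$. By Serre duality, the forms $\hat u_1\theta_u$ and
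  $\hat u_2\theta_u$ span $H^1(\mathbb{P}^1,\Oo(-3))$. After subtracting an
  exact form we may therefore suppose that
  $\phi_1=\theta_u\wedge k_{\hat u}$, for a complex $1$-form $k$. In
  $\A$-degree two we then have
  \begin{equation*}
    \theta_u\wedge(\delta_uk_{\hat u}-\Omega)=\db_u\phi_2 .
  \end{equation*}
  On the other hand,
  \begin{equation*}
    2\,\theta_u\wedge\delta_uk_{\hat u}
    =\theta_u\wedge(\delta_1k_2-\delta_2k_1)
    -\db_u(\delta_{\hat u}k_{\hat u}).
  \end{equation*}
  Since $\theta_u$ is not exact,
  $\Omega=\frac12(\delta_1k_2-\delta_2k_1)$. By \eqref{hk}, $g=h_{2k}$.
  Taking real parts gives (iii).
\end{proof}

\begin{thebibliography}{MCS}

\bibitem[AG]{AG} A. Andreotti, H. Grauert: \emph{Th\'eor\`emes de finitude
  pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90
  (1962), p. 193--259

\bibitem[Ba]{Ba} R.J. Baston: \emph{Quaternionic complexes}, J. Geom. Phys.
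  8 (1992), p. 29--52

\bibitem[BDM]{BDM} M.L. Barberis, I.G. Dotti Miatello, R.J. Miatello:
  \emph{On certain locally homogeneous Clifford manifolds}, Ann. Global
  Anal. Geom. 13 (1995), p. 289--301

\bibitem[BS]{BS} B. Banos, A. Swann: \emph{Potentials for hyper-K\"ahler
  metrics with torsion}, Classical Quantum Gravity 21 (2004), p. 3127--3135

\bibitem[CP]{CP} R.A. Coles, G. Papadopoulos: \emph{The geometry of the
  one-dimensional supersymmetric non-linear sigma models}, Classical Quantum
  Gravity 7 (1990), p. 427--438

\bibitem[DI1]{DI1} F. Delduc, E. Ivanov: \emph{$\mathcal{N}=4$ mechanics of
  general $(4,4,0)$ multiplets}, Nuclear Phys. B 855 (2012), p. 815--853

\bibitem[DI2]{DI2} F. Delduc, E. Ivanov: \emph{Geometry and harmonic
  superspace: some recent progress}, arXiv:1201.3794

\bibitem[FS]{FS} S.A. Fedoruk, A.V. Smilga: \emph{Bi-HKT and bi-K\"ahler
  supersymmetric sigma models}, arXiv:1512.07923

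\bibitem[GP]{GP} G. Grantcharov, Y.S. Poon: \emph{Geometry of
  hyper-K\"ahler connections with torsion}, Comm. Math. Phys. 213 (2000),
  p. 19--37

\bibitem[GPS]{GPS} G.W. Gibbons, G. Papadopoulos, K.S. Stelle: \emph{HKT and
  OKT geometries on soliton black hole moduli spaces}, Nuclear Phys. B 508
  (1997), p. 623--658

\bibitem[H]{H} C.M. Hull: \emph{The geometry of supersymmetric quantum
  mechanics}, arXiv:hep-th/9910028

\bibitem[J]{J} D. Joyce: \emph{Manifolds with many complex structures},
  Quart. J. Math. Oxford 46 (1995), p. 169--184

\bibitem[MCS]{MCS} M. Mamone Capria, S.M. Salamon: \emph{Yang-Mills fields
  on quaternionic spaces}, Nonlinearity 1 (1988), p. 517--530

\bibitem[MS]{MS} J. Michelson, A. Strominger: \emph{The geometry of (super)
  conformal quantum mechanics}, Comm. Math. Phys. 213 (2000), p. 1--17

\bibitem[O]{O} M. Obata: \emph{Affine connections on manifolds with almost
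  complex, quaternion or Hermitian structure}, Japan. J. Math. 26 (1956),
  p. 43--77

\bibitem[RTW]{RTW} G. Ren, K. Tang, Q. Wu: \emph{Rank-3 generalized Clifford
  manifold and its twistor space}, arXiv:2603.09543

\bibitem[Sw]{Sw} A. Swann: \emph{Twisting Hermitian and hypercomplex
  geometries}, Duke Math. J. 155 (2010), p. 403--431

\bibitem[V]{V} M. Verbitsky: \emph{HyperK\"ahler manifolds with torsion,
  supersymmetry and Hodge theory}, Asian J. Math. 6 (2002), p. 679--712

\end{thebibliography}
\end{document}
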